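# The Cost of Finding Short Reductions, With or Without Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the weak λ-calculus, optimality is cheap. Call-by-need takes as few β-steps as the best unshared strategy, and it can be implemented with bi-linear overhead, even in its skeletal refinement. We show that, unless P = NP, this cannot be achieved even approximately once the competing reductions may go under abstractions.

Firstly, it is NP-hard to distinguish terms $t$ that normalize in at most $|t|$ β-steps from terms that need $2^{|t|^\delta}$ steps. Secondly, for every $c$ it is NP-hard to distinguish the former from terms whose normalizing reductions all contract at least $|t|^c$ *distinct* redexes. Thus, unless P = NP, no reasonable machine based on sharing sub-terms stays within a polynomial of the best unshared strategy. We also show, unconditionally, that sharing can be exponentially faster than every unshared strategy.

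## 1 Introduction

The number of β-steps needed to normalize a term depends heavily on the strategy. Barendregt, Bergstra, Klop, and Volken showed that no computable strategy always follows a shortest reduction [7, §13.5]. Lévy showed that even a shortest reduction may duplicate work, and proposed to contract whole families of redexes at once [15]. His proposal was implemented by Lamping [14], but its steps can have non-elementary cost [4]. Most implementations rest instead on the simpler idea of sharing *sub-terms*, due to Wadsworth [18].

**Sharing and Weak Optimality.** For weak reduction, sharing sub-terms is a complete answer. Balabonski proved that call-by-need takes exactly as many steps as the shortest unshared weak reduction, although that reduction is not computable [6]. Moreover, call-by-need has machines with bi-linear overhead [1]. Accattoli, Magliocca, Peyrot, and Sacerdoti Coen recently showed that *skeletal* call-by-need can save a further exponential factor while keeping that overhead [3]. Machines with polynomial overhead also exist for strong evaluation [2, 8], but none comes with a guarantee relative to the shortest reduction.

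**This Paper.** We ask how far this line of work can go. Is there a reasonable machine, with whatever form of sub-term sharing, whose number of β-steps is polynomial in the length of the shortest β-reduction? The uncomputability theorem does not answer the question, as it concerns exact optimality only. We prove that the answer is no, unless P = NP.

Our results hold already for *programs*, by which we mean closed terms that reduce to $\mathsf I=\lambda x.x$ and to no other abstraction. We write $\mathrm{len}(t)$ for the length of a shortest reduction from $t$ to $\mathsf I$.

**First Result: An Exponential Gap.** It is NP-hard to distinguish $\mathrm{len}(t)\le |t|$ from $\mathrm{len}(t)\ge 2^{|t|^\delta}$, for some $\delta>0$ (Theorem 12). The proof is a direct reduction from 3-SAT.

**Second Result: Sharing Does Not Close the Gap.** We charge a reduction only for the number of *distinct* redexes that it contracts. This measure is a lower bound for explicit substitutions, graph reduction, skeletal sharing, and memoization alike. For every $c$, it is NP-hard to distinguish programs with $\mathrm{len}(t)\le|t|$ from programs that cost at least $|t|^c$ in this measure (Theorem 14).

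**Third Result: Sharing Beats Every Strategy.** In the weak setting, sharing is a computable way of matching the best strategy. In the strong setting, it can be exponentially better than that strategy (Theorem 13).

**Cores, Switches, and Towers.** All three results use one construction.

- A *core* computes a tuple. Any one component in a group can be evaluated cheaply, but evaluating many of them is expensive.
- A *tower* calls the core many times, and different calls need different components. A short reduction must therefore sort the calls into a few compatible classes.
- A *switch* determines which sortings β-reduction can carry out. It is a compressed chain of exponentially many duplications, and choosing which one to fire first amounts to guessing an NP witness.

**Related Work.** Shortest reductions can be computed in restricted settings, namely for developments [16] and for affine terms [9]. Frandsen and Sturtivant proved exponential lower bounds for two specific combinator-based implementations [11]. Joy and Rayward-Smith proved NP-completeness of a different problem, the choice of the fastest combinator code for a term [13]. We know of no earlier inapproximability result for β-reduction. Theorem 12 is analogous to Atserias and Müller's theorem that automating resolution is NP-hard [5], but the proofs are unrelated.

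Several ingredients are borrowed. The core iterates the conflict between inner and outer duplications in Lévy's examples, and Appendix B uses a simple variant of his labels [15]. Assignments are encoded by residues modulo primes, following Stockmeyer and Meyer [17]. Gaps for colouring are amplified by products, an idea going back to Garey and Johnson [12].

**Proofs.** Three technical lemmas are proved in the appendices. All other proofs follow their statements.

## 2 Background: Reductions and Sharing

In this section, we fix the two cost measures and some notation.

**Terms and Reductions.** We work with the untyped λ-calculus and unrestricted β-reduction $\to$. The size of $t$ is $|t|$, and $[n]=\{1,\dots,n\}$. We use confluence, developments, and the following two standard facts [7].

- *Standardization.* If $t\to^*\lambda x.s$, then weak head reduction takes $t$ to some $\lambda x.s_0$ with $s_0\to^* s$.
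- *Monotonicity.* Let $\bot$ be a distinguished free variable. If $t$ reduces to a variable other than $\bot$, then so does every term obtained by replacing occurrences of $\bot$ with arbitrary terms, capture being allowed, and the variable is the same.

**Variety.** Two redexes are *similar* if they are α-equivalent up to a bijective renaming of their free variables. The *variety* $\mathrm{var}(\sigma)$ of a reduction $\sigma$ is the number of similarity classes of the redexes that it contracts. For a program $t$, we let $\mathrm{var}(t)$ be the least variety of a reduction $t\to^*\mathsf I$. Clearly, $\mathrm{var}(t)\le\mathrm{len}(t)$.

**Sharing.** The linear substitution calculus (LSC) adds explicit substitutions $t[x{\leftarrow}u]$ to terms [1, 2]. It has three rules, which we allow in every context:

- $\mathsf{dB}$ turns a β-redex into an explicit substitution;
- $\mathsf{ls}$ substitutes one occurrence of a variable;
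- $\mathsf{gc}$ removes an unused substitution.

A β-step is simulated by one $\mathsf{dB}$ step, some $\mathsf{ls}$ steps, and one $\mathsf{gc}$ step. The *unfolding* of an LSC term is obtained by performing all its substitutions.

**Proposition 1 (Shared steps bound the variety).** *An LSC evaluation with $k$ $\mathsf{dB}$ steps unfolds to a β-reduction of variety at most $k$.*

*Proof.* The rules $\mathsf{ls}$ and $\mathsf{gc}$ preserve the unfolding. A $\mathsf{dB}$ redex unfolds to zero or more disjoint β-redexes. These differ only in the names of variables bound by surrounding abstractions, so they are similar. Contract them one after the other. ∎

Skeletonization and structural equivalence [3] also preserve unfoldings, and so does any merging of identical sub-terms. This motivates a general definition.

**Definition 2 (Sharing machine).** A *sharing machine* is a deterministic algorithm with designated *β-transitions* such that, if it halts on a program $t$ after $k$ of them, then $k\ge\mathrm{var}(t)$. It is *reasonable* if every partial run on $t$ with $k$ β-transitions takes time polynomial in $|t|$ and $k$.

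The Skeletal MAD of [3] is an example. The definition places no constraint on the strategy or on the representation of terms.

**Tuples.** We use the following abbreviations:
$$\langle s_1,\dots,s_n\rangle=\lambda p.\,p\,s_1\cdots s_n,\qquad \mathsf E=\lambda x.\mathsf I,\qquad \overline 0=\mathsf I,\qquad \overline{v+1}=\langle\overline v\rangle .$$
With $\vec x_v=x_{v,1}\dots x_{v,n}$, we set
$$\mathsf{gather}(s_1,\dots,s_k;\,u)=s_1\,(\lambda\vec x_1.\;s_2\,(\lambda \vec x_2.\cdots s_k\,(\lambda\vec x_k.\,u)\cdots)).$$
If the $s_v$ are $n$-tuples, then $k(n+1)$ weak head steps substitute their components into $u$. The *product* $\prod_{v\in P}x_{v,j}$, for $P$ non-empty, is the application of the listed variables to one another, in increasing order of $v$.

**Padding.** Let $t$ be a program and $u$ a closed normal term. Then $(\lambda x.t)u$ is a program, and its reductions to $\mathsf I$ are those of $t$ with one extra step. We can thus enlarge a program at will, increasing $\mathrm{len}$ by one and not decreasing $\mathrm{var}$.

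## 3 A Core That Forces a Choice

In this section, we define a term that computes a tuple whose components compete with each other.

**The Core.** Fix $r,q\ge1$ and $K\ge2$. There are $n=rq$ *registers* $j=(e,\ell)\in[r]\times[q]$, which we also number from $1$ to $n$. The registers with the same $e$ form a *group*. Define:
$$
\begin{aligned}
J_j&=\langle\overline j,g_1,\dots,g_q\rangle,\\
A&=\lambda y.\,\mathsf{gather}\Big(y\,\overline 1\,\mathsf E,\dots,y\,\overline K\,\mathsf E;\ \big\langle\textstyle\prod_{v\in[K]}x_{v,1},\dots,\prod_{v\in[K]}x_{v,q}\big\rangle\Big),\\
G^e_0&=\langle h_1J_{(e,1)},\dots,h_qJ_{(e,q)}\rangle,\\
G^e_k&=A\,(\lambda g_k.\lambda h_k.\,G^e_{k-1})\qquad(1\le k\le q),\\
B&=\mathsf{gather}(G^1_q,\dots,G^r_q;\ \langle x_{1,1},\dots,x_{r,q}\rangle).
\end{aligned}
$$
The closed term $B$ is the *core*.

**Probes.** A *probe* is a term $u_0\langle\overline j,u_1,\dots,u_q\rangle$, where $u_0$ is a variable or $\mathsf E$, and each *tag* $u_k$ is a variable or a numeral. Level $k$ of the core makes $K$ copies of all the probes of the group, and writes a different $k$-th tag in each copy. It also turns the $k$-th probe into a redex. So the probe whose level fires last has already been copied by all the other levels.

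For $w\in[K]^q$, the *closed probe* $\mathsf{pr}_{j,w}$ is $\mathsf E\langle\overline j,\overline{w_1},\dots,\overline{w_q}\rangle$. A *residue* is a term built by application from $\mathsf I$ and closed probes. The only redexes in a residue are its probes and the sub-terms $\mathsf I\,s$. Hence residues are closed under reduction, they reduce to $\mathsf I$, and a probe disappears from a residue only by being contracted.

**Lemma 3 (Shape of the results).** *The core reduces to an abstraction. Every abstraction to which it reduces is an $n$-tuple of residues, and the probes in its $j$-th component have the form $\mathsf{pr}_{j,w}$.*

*Proof.* Replace the free $g$-variables of $G^e_k$ by numerals and its free $h$-variables by $\mathsf E$. By induction on $k$, weak head reduction takes this term to a $q$-tuple whose $\ell$-th component is built by application from probes $\mathsf{pr}_{(e,\ell),w}$. So the weak head normal form of $B$ has the stated shape. The shape is preserved by reduction, and we conclude by standardization. ∎

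A set of registers is *thin* if it has at most one register in each group.

**Lemma 4 (Thin sets are cheap).** *If $R$ is thin, then $B$ reduces in $O(rq^2K^2)$ steps to a tuple of residues whose components in $R$ are $\mathsf I$.*

*Proof.* Fix a group $e$, and let $(e,\ell)$ be its register in $R$, or any of its registers if it has none in $R$.

Suppose that the body $G^e_{k-1}$ of level $k$ has been reduced to a tuple, possibly open, with $\ell$-th component $\mathsf I$. Then $O(qK)$ steps reduce $G^e_k$ to such a tuple. Namely, we fire $A$, pass the arguments to the $K$ copies, gather, and reduce the $\ell$-th product to $\mathsf I$. We call this *merging* level $k$.

Start at level $\ell$, firing $A$ and passing the arguments. In each of the $K$ copies, contract the $\ell$-th probe, which is now a redex, and merge levels $1,\dots,\ell-1$ in this order. Then complete the merging of level $\ell$, and merge levels $\ell+1,\dots,q$. This takes $O(q^2K^2)$ steps. Do so for every group and gather the results. ∎

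The converse is the source of all our lower bounds. It is proved in Appendix A.

**Lemma 5 (Commitment).** *Let $\sigma$ reduce $B$ to an abstraction $M$. Let $e\in[r]$, $\emptyset\ne U\subseteq[q]$, and $w\in[K]^q$. Then at least one of the following holds:*

1. *$\sigma$ contracts a probe whose $\ell$-th tag is $\overline{w_\ell}$ for every $\ell\in U$;*
2. *for some $\ell\in U$, the probe $\mathsf{pr}_{(e,\ell),w}$ occurs in component $(e,\ell)$ of $M$.*

## 4 Switches

In this section, we build terms that let a reduction choose how the uses of a sub-term are distributed among its copies.

**Definition 6 (Switch).** A *switch* with $d$ *calls* consists of a term $S$ and closed normal *selectors* $\kappa_1,\dots,\kappa_d$. The only free variable of $S$ is $f$, and it occurs once. For every $v\in[d]$, we require that $S\kappa_v\to^*f$, and that $S\kappa_v$ is simply typable with an atomic type $o$ when $f:o$.

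Let $S\to^*C\langle f\rangle$. The displayed occurrence of $f$ *serves* the call $v$ if $C\langle f'\rangle\kappa_v\to^*f'$, where $f'$ is fresh.

- A set of calls is *feasible* if it is a singleton, or if it is the set served by some occurrence of $f$ in some reduct of $S$.
- A partition of $[d]$ is *offered at cost $\gamma$* if $S$ reduces in at most $\gamma$ steps to a term $M$ with two properties. Its blocks are the non-empty sets served by the occurrences of $f$ in $M$, and each $M\kappa_v$ reduces to $f$ in at most $\gamma$ steps.

By subject reduction, $f$ is never in function position in a reduct of $S\kappa_v$, and no such reduct is an abstraction.

**Cyclic Switches.** Take a permutation $\rho$ of a set $[\nu]$ of *slots*, a map $b:[\nu]\to[d]$, distinct *start slots* $a_1,\dots,a_d$, and a height $\eta$. Let $\pi_a=\lambda x_1\dots\lambda x_\nu.x_a$, and define:
$$
\begin{aligned}
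D&=\lambda s.\,\big(\lambda s_1\dots\lambda s_d.\,\langle s_{b(1)}\pi_{\rho(1)},\dots,s_{b(\nu)}\pi_{\rho(\nu)}\rangle\big)\,\underbrace{s\cdots s}_{d},\\
W_0&=D,\qquad W_{i+1}=(\lambda w.\lambda s.\,w(ws))\,W_i,\\
S&=W_\eta\,(\lambda x.f),\qquad \kappa_v=\pi_{a_v}.
\end{aligned}
$$
Note that $D\,u\,\pi_a\to^*u\,\pi_{\rho(a)}$. Giving $s$ the type $(o^\nu\to o)\to o$ shows that this is a switch.

The term $W_\eta$ stands for $2^\eta$ copies of $D$, which we number from $0$, starting with the outermost. Call $v$ enters copy $x$ at slot $\rho^x(a_v)$. For $0\le x<2^\eta$, let $\Pi_x$ be the partition of the calls according to the value of $b(\rho^x(a_v))$.

**Lemma 7 (What a cyclic switch offers).** *The one-block partition and every $\Pi_x$ are offered at a cost polynomial in $\eta$, $\nu$, and $d$.*

*Proof.* Let $R_y=\lambda s.\langle s\pi_{\rho^y(1)},\dots,s\pi_{\rho^y(\nu)}\rangle$. Then $D$ reduces to $R_1$ in $d$ steps, and $(\lambda w.\lambda s.w(ws))R_y$ reduces to $R_{2y}$ in $O(\nu^2)$ steps. So $W_i$ reduces to $R_{2^i}$ in $O(d+i\nu^2)$ steps. Moreover, $R_y\,u\,\pi_a$ reduces to $u\,\pi_{\rho^y(a)}$ in $\nu+2$ steps. For the one-block partition, take $M=R_{2^\eta}(\lambda x.f)$.

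For $\Pi_x$, apply $W_{i+1}u\to^2W_i(W_iu)$ repeatedly, always to the factor containing copy $x$. After $2\eta$ steps, we have
$$V_1(\cdots V_k(D\,(V_{k+1}(\cdots V_\eta(\lambda x.f)\cdots)))\cdots),$$
where each $V$ is some $W_i$, and $V_1,\dots,V_k$ account for $x$ copies of $D$. Reduce each $V$ to its form $R_y$, and contract the redex $D(\cdots)$. The result has $d$ occurrences of $f$. Call $v$ reaches the one numbered $b(\rho^x(a_v))$ in $O(\eta\nu+d)$ head steps. ∎

No reduction can do better than combining these partitions. This is proved in Appendix B.

**Lemma 8 (What a cyclic switch allows).** *Every non-empty feasible set of a cyclic switch is an intersection of singletons and of blocks of the partitions $\Pi_x$. The empty intersection is $[d]$.*

## 5 Towers

In this section, we assemble cores and switches into programs, and bound their cost from above and from below.

**The Tower.** Fix a core, a switch with $d$ calls, and a height $m\ge1$. An *address* is an element $z\in[d]^m$. For each register $j$, fix a *box* $P_j=P_{j,1}\times\dots\times P_{j,m}\subseteq[d]^m$ with non-empty sides. Define $T_0=B$ and
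$$T_i=\Big(\lambda y.\,\mathsf{gather}\big(y\kappa_1,\dots,y\kappa_d;\ \big\langle\textstyle\prod_{v\in P_{1,i}}x_{v,1},\dots,\prod_{v\in P_{n,i}}x_{v,n}\big\rangle\big)\Big)\ S\{f{\leftarrow}T_{i-1}\}.$$
The *tower* is $t=\mathsf{gather}(T_m;\ x_{1,1}\cdots x_{1,n})$. It is built in time polynomial in $r,q,K,m,d$ and the size of the switch.

The tower calls the core once for each address $z$. Component $j$ of that call is needed if $z\in P_j$, and erased otherwise.

**Plans.** A *plan* for a pair $(i,R)$, where $R$ is a set of registers, is a tree defined by induction on $i$.

- A plan for $(0,R)$ exists if $R$ is thin, and it is a single leaf.
- A plan for $(i,R)$ with $i>0$ consists of an offered partition and, for each of its blocks $\Delta$, a plan for $(i-1,\{j\in R\mid P_{j,i}\cap\Delta\neq\emptyset\})$.

**Lemma 9 (Plans give short reductions).** *Suppose that $(i,R)$ has a plan with $L$ leaves, whose partitions are offered at cost $\gamma$. Then $T_i$ reduces to a tuple of residues whose components in $R$ are $\mathsf I$, in*
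$$O\big(L\cdot(rq^2K^2+md(\gamma+n))\big)$$
*steps. If $i=m$ and $R=[n]$, then the same bound holds for $\mathrm{len}(t)$.*

*Proof.* By induction on $i$. The base case is Lemma 4. For $i>0$, reduce the switch so as to realize the partition. For each block, reduce the copy of $T_{i-1}$ that serves it, using the induction hypothesis. Then contract the root redex, let each call reach its tuple, and gather.

If $j\in R$, then every factor of the $j$-th product is $\mathsf I$, so that product reduces to $\mathsf I$ in fewer than $d$ steps. The work outside the recursive reductions is $O(d(\gamma+n))$, and the plan has at most $mL$ inner nodes. Finally, $O(n)$ further steps take $t$ to $\mathsf I$. ∎

Conversely, every reduction of a tower sorts the addresses into classes. This is proved in Appendix C.

**Lemma 10 (Decomposition).** *A tower $t$ is a program. Given $\sigma:t\to^*\mathsf I$, one can associate with each address $z$ a step $\theta_z$ of $\sigma$, and a reduction $\sigma_z$ from $B$ to an abstraction $M_z$, such that:*

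1. *every redex contracted by $\sigma_z$ is contracted by $\sigma$;*
2. *the redex of $\theta_z$ is closed, and its contractum is $M_z$;*
3. *if $z\in P_j$, then $\sigma$ contracts every probe occurring in the $j$-th component of $M_z$;*
4. *for each step $\theta$, the set $\{z\mid\theta_z=\theta\}$ is either empty or a product of $m$ feasible sets.*

Here, as in Lemma 5, "$\sigma$ contracts $u$" means that the redex of some step of $\sigma$ is the term $u$.

**Proposition 11 (Conflicts are expensive).** *In the setting of Lemma 10, let $Z$ be a set of addresses on which $M_z$ is constant. If $Z$ meets the boxes of $k$ registers of the same group, then $\mathrm{var}(\sigma)\ge K^k$.*

*Proof.* We may assume $k\ge1$. Let the registers be $(e,\ell)$ for $\ell\in U$, and fix $z\in Z$. For each $w\in[K]^q$, apply Lemma 5 to $\sigma_z$. We claim that in both cases $\sigma$ contracts a probe whose tags in $U$ agree with $w$.

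In the first case, this follows from Lemma 10.1. In the second case, choose $z'\in Z\cap P_{(e,\ell)}$. Since $M_{z'}=M_z$, Lemma 10.3 shows that $\sigma$ contracts $\mathsf{pr}_{(e,\ell),w}$.

Probes with different numerals in the same position are not similar, and $w$ has $K^k$ possible restrictions to $U$. ∎

## 6 Short Reductions Are Hard to Find

In this section, we prove the two results with an exponential gap. Both use the following choice of boxes.

**The Staircase.** Let $d\ge3$. We view $1,\dots,d-1$ as *ordinary* calls and $d$ as the *exit*. The *staircase* of height $m$ has $r=1$, $q=m$, and $K=2$. The box of register $\ell\in[m]$ has sides
$$P_{\ell,i}=\begin{cases}[d-1]&\text{if }i>\ell,\\ \{d\}&\text{if }i=\ell,\\ [d]&\text{if }i<\ell.\end{cases}$$
Thus an address needs register $\ell$ when its outermost exit is at level $\ell$. We record two facts.

**(S1)** *If the one-block partition and $\{[d-1],\{d\}\}$ are offered, then $(m,[m])$ has a plan with $m+1$ leaves.*

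Indeed, the second partition splits $(i,[i])$ into $(i-1,[i-1])$ and $(i-1,\{i\})$. The set $\{i\}$ is thin, so the latter pair has a one-leaf plan made of one-block partitions. The recursion ends at $(0,\emptyset)$.

**(S2)** *If $[d]$ is the only feasible set containing $[d-1]$, then $\mathrm{len}(t)\ge 2^{m/(2(d-1))}$.*

Let $\sigma:t\to^*\mathsf I$. By Lemma 10.4, the map $z\mapsto\theta_z$ partitions the addresses into at most $|\sigma|$ products of feasible sets. By Lemma 10.2, $M_z$ is constant on each of them. There are two cases.

- Some class $Z$ contains an address $z\in[d-1]^m$ and has at least $m/2$ sides equal to $[d]$. If side $\ell$ is one of them, then changing $z_\ell$ to $d$ gives an address in $Z\cap P_\ell$. By Proposition 11, $|\sigma|\ge2^{m/2}$.
- Otherwise, every class that meets $[d-1]^m$ has more than $m/2$ sides that each omit an ordinary call. Such a class covers at most a fraction $(1-\frac1{d-1})^{m/2}\le2^{-m/(2(d-1))}$ of $[d-1]^m$. The bound on $|\sigma|$ follows.

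**Theorem 12 (Exponential inapproximability).** *There is $\delta>0$ such that it is NP-hard to distinguish programs with $\mathrm{len}(t)\le|t|$ from programs with $\mathrm{len}(t)\ge2^{|t|^\delta}$.*

*Proof.* Let $\varphi$ be a 3-CNF formula with $d-1\ge2$ clauses. Assign the first primes $p_1,p_2,\dots$ to its variables. They are polynomially bounded in $|\varphi|$. A number $x$ encodes the assignment that makes the $i$-th variable true exactly when $p_i$ divides $x$. Let $\eta=\lceil\log_2\prod_ip_i\rceil$. By the Chinese remainder theorem, every assignment is encoded by some $x<2^\eta$.

*The switch.* For each clause $v$, let $N_v$ be the product of the primes of its variables. Take a cycle of slots $(v,y)$ with $y\in\mathbb Z/N_v$, on which $\rho$ adds one, and start call $v$ at $(v,0)$. Set $b(v,y)=1$ if $y$ satisfies the clause, and $b(v,y)=2$ otherwise. The exit starts at one further slot, which is fixed by $\rho$ and has $b=2$.

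This cyclic switch has polynomial size. Its partition $\Pi_x$ puts the clauses satisfied by $x$ on one side, and the remaining clauses together with the exit on the other. Let $t$ be the staircase of height $m=2(d-1)|\varphi|$ over this switch.

- *$\varphi$ is satisfiable.* Then some $\Pi_x$ is $\{[d-1],\{d\}\}$. By Lemma 7, (S1), and Lemma 9, $\mathrm{len}(t)$ is bounded by a fixed polynomial in $|\varphi|$.
- *$\varphi$ is unsatisfiable.* Then every block that contains all the clauses also contains the exit. No singleton contains all the clauses. By Lemma 8, (S2) applies, and $\mathrm{len}(t)\ge2^{|\varphi|}$.

Pad $t$ so that its size exceeds the polynomial bound of the first case. Its size is then at most $|\varphi|^C$ for a constant $C$, and we take $\delta=1/C$. ∎

The same staircase separates sharing from all strategies, with no complexity assumption.

**Theorem 13 (Exponential speed-up over every strategy).** *There are programs $t_m$ of size $O(m^2)$ that evaluate to $\mathsf I$ in the LSC with $O(m^3)$ $\mathsf{dB}$ steps, and such that $\mathrm{len}(t_m)\ge2^{m/4}$.*

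*Proof.* Take the staircase with $d=3$ over the switch $S=\lambda x.f$, with all selectors equal to $\mathsf I$. The feasible sets are $[3]$ and the singletons, so (S2) gives the lower bound.

In the LSC, we evaluate $T_i$ to a tuple of residues whose first $i$ components are $\mathsf I$, by induction on $i$. The case $i=0$ is Lemma 4. For $i>0$, a $\mathsf{dB}$ step at the root creates the substitution $[y{\leftarrow}\lambda x.T_{i-1}]$. Substitute it for the occurrence of $y$ in the exit call only. Evaluate this copy of $T_{i-1}$ for the thin set $\{i\}$, which takes $O(m^2)$ β-steps by Lemma 9.

Next, evaluate the copy inside the substitution by the induction hypothesis, substitute it for the other two occurrences, and collect the garbage. Then $O(m)$ β-steps resolve the calls, gather, and reduce the first $i$ products to $\mathsf I$. The total over all levels is $O(m^3)$. ∎

## 7 Sharing Does Not Make Them Easy

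The staircase is hard only because β-reduction cannot separate one call from the others, and Theorem 13 shows that sharing removes this obstacle. In this section, we give towers in which no small compatible sorting exists at all.

We use two known results.

- *Zuckerman* [19]. For every $\varepsilon>0$, approximating the chromatic number $\chi$ of a $d$-vertex graph within $d^{1-\varepsilon}$ is NP-hard. In particular, it is NP-hard to distinguish $\chi\le d^\varepsilon$ from $\chi\ge d^{1-\varepsilon}$.
- *Erdős and Szekeres* [10]. A graph with no clique of size $q$ and no independent set of size $s$ has fewer than $\binom{s+q-2}{q-1}\le s^{q-1}$ vertices.

**Theorem 14 (Inapproximability against all sharing).** *For every $c$, it is NP-hard to distinguish programs with $\mathrm{len}(t)\le|t|$ from programs with $\mathrm{var}(t)\ge|t|^c$.*

*Proof.* Let $q\ge2$ be a constant, to be chosen at the end, and let $\varepsilon=1/(4q)$. Let $H$ be a graph on $[d]$, where we may assume that $d$ is large in terms of $q$. We shall see that if $\chi(H)\ge d^{1-\varepsilon}$, then $H$ has a $q$-clique. So we output $\mathsf I$ if it has none.

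*The switch.* Let $p_1,\dots,p_d$ be the first $d$ primes that are at least $d$. Give call $v$ a cycle of slots $(v,y)$ with $0\le y<p_v$, starting at $(v,0)$, and set $b(v,y)=1+(y\bmod d)$. Let $\eta=\lceil\log_2\prod_vp_v\rceil$. By the Chinese remainder theorem, every partition of $[d]$ is some $\Pi_x$. By Lemma 7, they are all offered at a cost polynomial in $d$.

*The tower.* Let $m=2q^2$ and $K=d^q$. There is one group for each pair $(i,Q)$, where $i\in[m]$ and $Q=\{v_1<\dots<v_q\}$ is a clique of $H$. The box of its $\ell$-th register is $\{z\mid z_i=v_\ell\}$.

*Case $\chi(H)\le d^\varepsilon$.* At every level, use the partition into the colour classes of an optimal colouring. A leaf corresponds to a choice of colour classes $\Delta_1,\dots,\Delta_m$. In group $(i,Q)$, it retains the registers whose vertex lies in $\Delta_i$. There is at most one, since $Q$ is a clique.

We thus have a plan with at most $d^{\varepsilon m}=d^{q/2}$ leaves. By Lemma 9, $\mathrm{len}(t)\le d^{O(q)}$, with an absolute constant in the exponent. The same bound holds for $|t|$ in both cases.

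*Case $\chi(H)\ge d^{1-\varepsilon}$.* Let $s=\lceil2d^\varepsilon\rceil$. Remove independent sets of size $s$ from $H$ as long as possible, and let $X$ be the set of remaining vertices. Since $\chi(H)\le d/s+|X|$, we have $|X|\ge d^{1-\varepsilon}/2$. By the Erdős–Szekeres bound, a subset of $X$ with no $q$-clique has relative size at most
$$\frac{s^{q-1}}{|X|}\le2\cdot3^{q-1}d^{\varepsilon q-1}=2\cdot3^{q-1}d^{-3/4}\le d^{-1/2}.$$
In particular, $H$ has a $q$-clique.

Suppose that $\sigma:t\to^*\mathsf I$ has variety less than $K^q=d^{q^2}$. Partition the addresses according to the term $M_z$. By Lemma 10.2, there are at most $\mathrm{var}(\sigma)$ classes.

By Proposition 11, no class meets all $q$ boxes of a group. So, for every $i$, the $i$-th projection of a class contains no $q$-clique. Each class therefore covers at most a fraction $d^{-m/2}=d^{-q^2}$ of $X^m$. Hence there are at least $d^{q^2}$ classes, a contradiction. We conclude that $\mathrm{var}(t)\ge d^{q^2}$.

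*The gap.* After padding, $|t|\le d^{Cq}$ for an absolute constant $C$. In the first case $\mathrm{len}(t)\le|t|$, and in the second $\mathrm{var}(t)\ge|t|^{q/C}$. Choose $q\ge Cc$. ∎

**Corollary 15 (No reasonable machine is polynomially optimal).** *Assume $\mathrm P\ne\mathrm{NP}$. For every reasonable sharing machine and every $c$, there are infinitely many programs $t$ with $\mathrm{len}(t)\le|t|$ on which the machine performs at least $|t|^c$ β-transitions.*

*Proof.* Suppose not. Run the machine until it halts or has performed $|t|^c$ β-transitions, which takes polynomial time. With finitely many exceptions, it halts first when $\mathrm{len}(t)\le|t|$. By Definition 2, it does not halt first when $\mathrm{var}(t)\ge|t|^c$. This solves the problem of Theorem 14. ∎

## 8 Conclusions

Weak optimality has two parts: sharing matches the best unshared strategy, and an efficient machine realizes it. Neither survives reduction under abstractions. Sharing can be exponentially better than every strategy. Yet, unless P = NP, every reasonable sharing machine is superpolynomially worse than the best unshared strategy on some programs. Refinements such as skeletal call-by-need can give exponential savings, but no refinement of sub-term sharing can be polynomially optimal.

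The results have three limits. Firstly, they concern the number of steps and not space, since our short reductions pass through large terms whose unneeded components are later erased. Secondly, they do not cover Lévy-optimal reduction, which contracts dissimilar redexes together, nor algorithms that compute normal forms without performing β-steps. Lastly, the gap of Theorem 14 is an arbitrary polynomial, and we do not know whether it can be made exponential, as in Theorem 12.

## A Proof Omitted from Sect. 3 (Commitment)

**Invariants.** Call a sub-term $A\,s$ a *copy redex*. Since $A$ is closed and normal, its descendants are all equal to $A$. Every reduct of $B$ has the following properties.

- **(a)** $A$ occurs only in copy redexes. The free variables of their arguments are $g$-variables or $h$-variables.
- **(b)** Each abstraction $\lambda g_k.\lambda h_k.s$ is the argument of a copy redex, or occurs in a sub-term $(\lambda g_k.\lambda h_k.s)\,\overline v\,\mathsf E$. Each $\lambda h_k$ is directly under its $\lambda g_k$, or occurs in a sub-term $(\lambda h_k.s)\,\mathsf E$.
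- **(c)** The descendants of probes are probes, and $\mathsf E$ is applied only in them.
- **(d)** Apart from the $\lambda g$'s, the $\lambda h$'s, and the outer abstractions of $A$ and $\mathsf E$, every abstraction binds exactly one occurrence.

These properties hold for $B$, and we check that a step preserves them. Contracting a copy redex places its argument in sub-terms of the form required by (b). By (b), $g$-variables are only replaced by numerals, and $h$-variables only by $\mathsf E$, which preserves (a) and (c).

The only arguments that can be duplicated or erased are those of copy redexes, numerals, $\mathsf E$, and the tuples inside probes. Their free variables are $g$-variables or $h$-variables, which preserves (d). Every other step substitutes for a variable that is free in none of these arguments, and so leaves them intact.

**Proof of Lemma 5.** In $G^e_q$, mark the $q$ probes, the $q$ copy redexes, and the $q$ abstractions $\lambda g_k$. Marks pass to descendants, with one exception: when the marked copy redex of level $k$ is contracted, only the $w_k$-th copy of its argument keeps its marks.

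An unmarked copy redex never contains a mark. This is true initially, and by (a) and (b) only numerals and $\mathsf E$ are ever substituted into its argument. By the list of duplicable and erasable arguments above, each marked item therefore has exactly one marked descendant until it is contracted.

The marked $\lambda g_k$ is the argument of the marked copy redex of level $k$ until that redex is contracted. From then on, it is applied to $\overline{w_k}$ and $\mathsf E$. It binds the $k$-th tag of every surviving marked probe. The $\lambda h_k$ below it binds the head of the $k$-th marked probe. Two facts follow.

- Once the marked $\lambda g_k$ has been contracted, every surviving marked probe has $k$-th tag $\overline{w_k}$.
- The $k$-th marked probe is not a redex before the marked $\lambda g_k$ has been contracted.

Suppose that $\sigma$ contracts the $\ell$-th marked probe for every $\ell\in U$, and consider the last of these steps. By the second fact, the marked $\lambda g_\ell$ has been contracted by then for every $\ell\in U$. By the first fact, this step is as required in case 1.

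Otherwise, for some $\ell\in U$, the $\ell$-th marked probe survives in $M$. Its first entry is the numeral of register $(e,\ell)$. By Lemma 3, it is a closed probe in component $(e,\ell)$ of $M$. Being closed, it has had all its tags replaced, so it is $\mathsf{pr}_{(e,\ell),w}$. This is case 2. ∎

## B Proof Omitted from Sect. 4 (Feasible Sets)

**Proof of Lemma 8.** Singletons satisfy the statement, so we consider the sets served by occurrences of $f$.

*Flattening.* Let $W'_0=D$, $W'_{i+1}=\lambda s.W'_i(W'_is)$, and $S'=W'_\eta(\lambda x.f)$. This is the complete development of the $\eta$ redexes $(\lambda w.\lambda s.w(ws))W_i$ of $S$.

If $S\to^*M$, then $S'\to^*M'$, where $M'$ is obtained by developing the residuals of those redexes in $M$ [7, §11.1]. These residuals are closed, so $M$ and $M'$ have the same occurrences of $f$. By confluence, corresponding occurrences serve the same calls. It thus suffices to consider reducts of $S'$.

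*Labels.* We label every variable occurrence of $S'$ with a set of calls. In copy $x$ of $D$:

- the $k$-th of the $d$ arguments $s$ has label $\{v\mid b(\rho^x(a_v))=k\}$;
- the variable $s_{b(a)}$ in slot $a$ has label $\{v\mid\rho^x(a_v)=a\}$, which has at most one element.

Every other occurrence has label $[d]$. When a β-step replaces an occurrence labelled $L$ by a copy of the argument, all labels in that copy are intersected with $L$.

For a labelled term $M$, let $M^v$ be obtained by replacing with $\bot$ every occurrence whose label omits $v$. Every reduct $M$ of $S'$ has the following properties.

1. Each label is empty, or is an intersection of singletons and blocks.
2. Distinct occurrences of the same variable have disjoint labels.
3. $M^v\kappa_v\to^*f$ for every call $v$.

For $S'$, the first two properties hold by inspection. For the third, let $a=\rho^x(a_v)$, and let $D_x$ be copy $x$ of $D$. The term $D_x^v$ retains argument number $b(a)$ and the variable in slot $a$. So $D_x^v\,u\,\pi_a\to^*u\,\pi_{\rho(a)}$, and call $v$ passes through all the copies and reaches $f$.

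Now let $M\to N$. Property 1 is clearly preserved. For property 2, labels only shrink, and distinct copies of the argument are intersected with disjoint labels.

For property 3, contract the corresponding redex in $M^v$, obtaining a term $N_0$. By confluence, $N_0\kappa_v\to^*f$. The term $N^v$ differs from $N_0$ only where the substituted variable had a label omitting $v$. At those places, $N_0$ has $\bot$. By monotonicity, $N^v\kappa_v\to^*f$.

*Conclusion.* By properties 2 and 3, $M^v$ contains exactly one occurrence of $f$. By monotonicity, this occurrence serves $v$ in $M$, and no other does. So the set served by an occurrence of $f$ is its label, and property 1 concludes the proof. ∎

## C Proof Omitted from Sect. 5 (Decomposition)

We first describe the reductions of a gathering.

**Lemma 16 (Gathering).** *Let $s_1,\dots,s_k$ be closed terms such that every abstraction to which they reduce is an $n$-tuple of residues. Let $u$ be a product of variables $x_{v,j}$, or a tuple of such products. Let $\sigma$ reduce $\mathsf{gather}(s_1,\dots,s_k;u)$ to an abstraction $N$. Then:*

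1. *each $s_v$ has exactly one descendant, which changes only by steps inside it, until it is a tuple $N_v$ and the redex $N_v(\lambda\vec x_v.\cdots)$ is contracted (we say that $N_v$ is* opened*);*
2. *$N$ is obtained from $u$ by replacing each product with a residue;*
3. *if $x_{v,j}$ occurs in a product, then every probe in the $j$-th component of $N_v$ is contracted by $\sigma$ or occurs in the residue replacing that product.*

*Proof.* Every reduct has the form $F_1\langle\cdots F_k\langle u'\rangle\cdots\rangle$. Here $u'$ is obtained from $u$ by replacing each product with an applicative combination of variables $x_{v,j}$ and residues. Each context $F_v$, with hole $\square$, is in one of two states:

- *waiting*, of the form $s'_v\,(\lambda\vec x_v.\square)$, where $s_v\to^*s'_v$;
- *open*, of the form $(\lambda x_{v,i+1}\dots\lambda x_{v,n}.\square)\,Y_{i+1}\cdots Y_n$, where $0\le i\le n$ and the $Y$'s are residues.

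Indeed, no hole is in function position, so the only possible steps are of four kinds: a step inside some $s'_v$, an opening, the substitution of $Y_{i+1}$ for $x_{v,i+1}$, and the contraction of a probe or of a redex $\mathsf I\,s$ inside some $Y$ or inside $u'$.

All four preserve the form, and none duplicates or erases a context $F_v$. The term is an abstraction only if every $F_v$ is open with $i=n$. This gives points 1 and 2. For point 3, a variable is never erased from $u'$. So an uncontracted probe can be lost only when its residue is substituted for a variable that does not occur in $u$. ∎

**Proof of Lemma 10.**

*Shape.* We show by induction on $i$ that $T_i$ reduces to a tuple of residues, and that every abstraction to which it reduces is such a tuple. For $i=0$, this is Lemma 3. For $i>0$, the first part follows from $S\kappa_v\to^*f$.

For the second part, let $\tau$ reduce $T_i$ to an abstraction. The function part of $T_i$ is closed and normal. So $\tau$ first works inside the argument, and then contracts the root redex.

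Until that step, the argument is a reduct of $S$ in which the occurrences of $f$ are replaced by reducts of $T_{i-1}$. We call these sub-terms *copies*. Since $f$ is never in function position, each step either takes place inside a copy or is a step of the underlying reduct of $S$.

After the root step, the term is a gathering of $d$ closed calls. Call $v$ is a reduct of $S\kappa_v$ with copies in place of $f$. By typing, it can become an abstraction only when it consists of a single copy. By the induction hypothesis, Lemma 16 applies, and it gives the claim. Applying Lemma 16 once more to $t$ shows that $t$ is a program.

*Projections.* Let $\tau$ be as above, with $i>0$. For each call $v$, consider the copy that is opened as call $v$, and trace back its ancestors. The steps of $\tau$ inside these ancestors form a reduction $\tau/v$ from $T_{i-1}$ to an abstraction. Copies are closed, so these steps have the same redexes in $\tau/v$ as in $\tau$.

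For $z\in[d]^i$, let $\tau_z=\tau/z_i/\cdots/z_1$. This is a reduction from $B$ to an abstraction. For $i=0$, we let $\tau_z=\tau$.

Now, given $\sigma:t\to^*\mathsf I$, let $\tau$ be the reduction performed inside $T_m$ until its opening. Let $\sigma_z$ be the prefix of $\tau_z$ that ends at the first abstraction $M_z$, and let $\theta_z$ be its last step. This step exists because $B$ is not an abstraction.

*Points 1 and 2.* Point 1 is immediate. The step $\theta_z$ turns a term that is not an abstraction into an abstraction. It is therefore a root step of $\sigma_z$, which gives point 2.

*Point 3.* We claim the following for every reduction $\tau$ from $T_i$ to an abstraction $N$, and every $z\in P_{j,1}\times\dots\times P_{j,i}$. Each probe in the $j$-th component of the first abstraction of $\tau_z$ is contracted by $\tau$, or occurs in the $j$-th component of $N$.

For $i=0$, this holds because the components are residues. For $i>0$, apply the induction hypothesis to $\tau/z_i$, and then Lemma 16.3, noting that $x_{z_i,j}$ occurs in the $j$-th product. Finally, apply Lemma 16.3 to $t$. Its product contains all the variables, and its final term $\mathsf I$ contains no probe.

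*Point 4.* Let $\tau$ reduce $T_i$ to an abstraction, with $i>0$, and let $\theta$ be one of its steps. Set $\Delta(\theta)=\{v\mid\theta\text{ belongs to }\tau/v\}$. There are three cases.

- If $\theta$ is not inside an unopened copy, then $\Delta(\theta)$ is empty.
- Suppose that $\theta$ is inside a copy and precedes the root step. Rename the corresponding occurrence of $f$ to $f'$, and replay the remaining steps of the switch. Call $v$ ends at $f'$ exactly when its opened copy descends from this one. By confluence, $\Delta(\theta)$ is the set served by that occurrence.
- Suppose that $\theta$ is inside a copy in call $v$, after the root step. Then $\Delta(\theta)$ is $\{v\}$ or empty. The same renaming shows that the current term determines which.

In all cases, $\Delta(\theta)$ is empty or feasible, and it depends only on the prefix of $\tau$ ending with $\theta$. Moreover, for $v\in\Delta(\theta)$, the reductions $\tau/v$ coincide up to and including $\theta$. Their common prefix consists of the steps inside the ancestors of the copy containing $\theta$, so it too depends only on that prefix of $\tau$.

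By induction on $i$, the set $Z(\theta)=\{z\mid\theta\text{ belongs to }\tau_z\}$ is empty or a product of $i$ feasible sets. The reductions $\tau_z$ for $z\in Z(\theta)$ coincide up to and including $\theta$. Both $Z(\theta)$ and this common prefix depend only on the prefix of $\tau$ ending with $\theta$, which is what the inductive step needs.

Hence, if $\theta=\theta_z$ for one address $z$, then $\theta=\theta_{z'}$ exactly for the addresses $z'\in Z(\theta)$. This is point 4. ∎
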